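# Symbol correspondences for SU(3) from four polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alcântara and Rios classified the $SU(3)$-equivariant symbol correspondences over $\mathbb{CP}^2$ and over the full flag manifold. Their proof rests on Gelfand–Tsetlin bases, the Clebsch–Gordan series of $SU(3)$, and a symmetry theorem for Clebsch–Gordan coefficients. We give a short, self-contained proof that uses none of these. The highest weight functions on the flag manifold have a basis of monomials in four explicit polynomials. The operator algebra of the representation $(p,q)$ corresponds to the monomials of bidegree at most $(p,q)$. The rest is Schur's lemma.

## 1. The theorem

Let $G=SU(3)$, let $T$ be its diagonal torus, and let $H=S(U(1)\times U(2))$. Throughout, $L$ is $T$ or $H$, so $G/L$ is the flag manifold or $\mathbb{CP}^2$. We view functions on $G/L$ as right $L$-invariant complex functions on $G$, and $G$ acts on them by left translation. A *$G$-map* is an equivariant linear map. Inner products are antilinear in the first variable.

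For $\lambda=(a,b)\in\mathbb N_0^2$, let $V_\lambda$ be the irreducible unitary module of highest weight $\lambda$. Write $d_\lambda=\dim V_\lambda$ and $\lambda^*=(b,a)$. Fix $V=V_{(p,q)}$ and put $d=\dim V$. The module $\operatorname{End}V$ has the action $g\cdot A=gAg^{-1}$ and the inner product $\operatorname{tr}(A^\dagger A')$.

A **symbol correspondence** is an injective $G$-map $W:\operatorname{End}V\to C^\infty(G/L)$, $A\mapsto W_A$, such that
$$W_{A^\dagger}=\overline{W_A},\qquad \int_G W_A\,dg=\frac{\operatorname{tr}A}{d},$$
where $dg$ is the Haar probability measure.

The classification is stated in coordinates. A **frame** consists of the following data for each $\lambda$:

- an orthonormal basis $\zeta^\lambda_1,\dots,\zeta^\lambda_{r_\lambda}$ of the fixed space $V_\lambda^L$;
- isometric $G$-maps $e^\lambda_1,\dots,e^\lambda_{m_\lambda}:V_\lambda\to\operatorname{End}V$.

We require $\operatorname{End}V$ to be the orthogonal sum of the images of all the $e^\lambda_\sigma$. A frame determines operators and harmonics
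$$K^\lambda_{\gamma\sigma}=e^\lambda_\sigma(\zeta^\lambda_\gamma),\qquad Z^\lambda_\gamma(v)(g)=\sqrt{d_\lambda}\,\langle g\zeta^\lambda_\gamma,v\rangle\quad(v\in V_\lambda).$$
It is **real** if $(K^\lambda_{\gamma\sigma})^\dagger=K^{\lambda^*}_{\gamma\sigma}$ for all indices and $K^{(0,0)}_{11}=I/\sqrt d$.

Whenever $\lambda=(a,b)$ satisfies $a\equiv b\pmod 3$, we write
$$n=\min(a,b),\qquad k=|a-b|/3 .$$
Let $\operatorname{St}_m(\mathbb K^r)$ be the noncompact Stiefel manifold of $r\times m$ matrices of rank $m$ over $\mathbb K$.

**Theorem.**

**(a) Sizes.** Both $r_\lambda$ and $m_\lambda$ vanish unless $a\equiv b\pmod3$. In that case $r_\lambda=n+1$ for $L=T$, $r_\lambda=\delta_{ab}$ for $L=H$, and
$$m_\lambda=m(n,k):=\#\{(i,j)\in\mathbb N_0^2:\ i+j=n,\ k+i\le p,\ k+j\le q\}.$$

**(b) Classification.** Real frames exist. In any real frame, $W$ is a symbol correspondence if and only if $W_A(g)=\operatorname{tr}(A\,gKg^{-1})$ with
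$$K=\sum_{\lambda,\gamma,\sigma}\sqrt{d_\lambda/d}\;\overline{c^\lambda_{\gamma\sigma}}\,K^\lambda_{\gamma\sigma},\tag{1}$$
where the $r_\lambda\times m_\lambda$ matrices $C_\lambda=(c^\lambda_{\gamma\sigma})$ satisfy
$$\operatorname{rank}C_\lambda=m_\lambda,\qquad C_{\lambda^*}=\overline{C_\lambda},\qquad C_{(0,0)}=1.\tag{2}$$
The *operator kernel* $K$ and the *characteristic matrices* $C_\lambda$ are unique, and
$$W:\ \sqrt d\;e^\lambda_\sigma(v)\longmapsto\sum_\gamma c^\lambda_{\gamma\sigma}Z^\lambda_\gamma(v).\tag{3}$$

**(c) The projective plane.** Correspondences over $G/H$ exist if and only if $pq=0$. They are then classified by nonzero real numbers $c_n=C_{(n,n)}$, $1\le n\le p+q$. The moduli space, that is, the set of operator kernels, is therefore $(\mathbb R^\times)^{p+q}$.

**(d) The flag manifold.** Correspondences over $G/T$ exist for every $(p,q)$. The projectors onto the highest and lowest weight lines of $V$ are operator kernels. The moduli space is
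$$\prod_{n=1}^{p+q}\operatorname{St}_{m(n,0)}(\mathbb R^{n+1})\ \times\prod_{k=1}^{\min(p,q)}\ \prod_{n=0}^{p+q-2k}\operatorname{St}_{m(n,k)}(\mathbb C^{n+1}).$$

This contains the main results of Alcântara and Rios [1, Theorems 4.8 and 5.9, Corollaries 4.9 and 5.11], together with their Theorem 5.24. In [1] the $\zeta^\lambda_\gamma$ are Gelfand–Tsetlin vectors and the $e^\lambda_\sigma$ come from a coupled Gelfand–Tsetlin basis. Their conventions make that frame real, and (1) and (3) are then exactly their formulas, with $d_{(n,n)}$ written as $(n+1)^3$. The product printed in their Corollary 5.11 also has a factor for $\lambda=(0,0)$, which the normalization $C_{(0,0)}=1$ removes.

## 2. Previous work and what is new

The analogue for $SU(2)$ is due to Rios and Straume [3, Theorem 6.2.6]. For $SU(3)$, the only proof we know is that of [1]. The sequel [2] notes that the description by characteristic matrices extends to other compact groups.

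The last step of the proof in [1] expands the kernel in a basis. That step is formal, and we keep it (§6). The work lies in its inputs, which we replace as follows.

| Needed | Source in [1] | Here |
|---|---|---|
| The numbers $r_\lambda$ | Gelfand–Tsetlin patterns, from the branching rules for $U(3)\supset U(2)\supset U(1)$ | Listing invariant monomials (Lemma 1) |
| The numbers $m_\lambda$, and existence | The Clebsch–Gordan series [4], quoted | Reading off their degrees (Lemma 2) |
| A real frame | The symmetry theorem of Chew and Pluhař, which rests on a quoted simple-spectrum theorem for mixed Casimir operators [1, Theorem 2.16, Appendix B] | One antiunitary involution (Lemma 3) |

What is new is this proof. It needs no branching rule, character formula or tensor product rule. It also gives a form of the classification in explicit monomial bases (§7).

The ideas have classical sources. Realizing irreducible modules by polynomials in minors is standard [5], and polynomial models for operator algebras on flag manifolds appear in [6]. Our degree bound is an elementary instance of the Parthasarathy–Ranga Rao–Varadarajan conditions [7]. Bases of $\mathfrak{gl}_3$-modules adapted to those conditions go back to Gelfand and Zelevinsky [8]. Injectivity of the Berezin map is known for all compact semisimple groups [9, 10], and we prove it by the usual coherent-state polarization argument. None of these results is assumed below.

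## 3. Background

We use complete reducibility, Schur's lemma, and the following textbook facts.

- Finite-dimensional $G$-modules extend to polynomial representations of $SL_3(\mathbb C)$. Polynomial functions on $SL_3(\mathbb C)$ form an integral domain and are determined by their values on $G$.
- The module $V_\lambda$ has a unit highest weight vector $h_\lambda$, unique up to phase. It is fixed by the upper unitriangular matrices, and $\operatorname{diag}(\tau_1,\tau_2,\tau_3)$ multiplies it by $\tau_1^a\tau_3^{-b}$. Any nonzero vector with these two properties in a finite-dimensional module generates a copy of $V_\lambda$. The images of $h_\lambda$ under the lower unitriangular matrices span $V_\lambda$.

For a module $M$, let $M[\lambda]=\{\varphi(h_\lambda):\varphi\in\operatorname{Hom}_G(V_\lambda,M)\}$ be its space of highest weight vectors of weight $\lambda$.

If $M$ is finite-dimensional and unitary, the $G$-maps $\varphi:M\to C^\infty(G)$ are exactly the maps
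$$\varphi(v)(g)=\langle g\zeta,v\rangle,\qquad\zeta\in M.\tag{4}$$
Indeed, $\varphi(v)(g)=\varphi(g^{-1}v)(1)$, and a unique $\zeta$ represents the functional $v\mapsto\varphi(v)(1)$. Right translation by $g'$ replaces $\zeta$ by $g'\zeta$. Thus $\varphi$ takes values in $C^\infty(G/L)$ if and only if $\zeta\in M^L$.

In particular, the functions $Z^\lambda_\gamma(h_\lambda)$ form a basis of $C^\infty(G/L)[\lambda]$. Likewise, the operators $e^\lambda_\sigma(h_\lambda)$ form a basis of $(\operatorname{End}V)[\lambda]$. So these two spaces have dimensions $r_\lambda$ and $m_\lambda$.

## 4. Functions

For $j=1,2,3$, define polynomial functions on $SL_3(\mathbb C)$ by
$$x_j(g)=(g^{-1})_{j1},\qquad y_j(g)=g_{3j}.$$
Under left translation these are highest weight vectors, of weights $(1,0)$ and $(0,1)$ respectively. The four polynomials of the title are
$$s=x_1y_1,\qquad t=x_3y_3,\qquad X=x_1x_2x_3,\qquad Y=y_1y_2y_3 .$$
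Since $(gg^{-1})_{31}=0$, we have $x_2y_2=-s-t$. For $a\equiv b\pmod 3$, put $D=X^k$ if $a\ge b$, and $D=Y^k$ otherwise.

For $l\in\{1,3\}$ and a nonzero polynomial function $f$, let $\deg_l f$ be the degree in $z$ of $f\big(g(I+zE_{2l})\big)$, where $E_{2l}$ is a matrix unit. These degrees add under multiplication, because the coefficients lie in an integral domain.

The substitution $g\mapsto g(I+zE_{2l})$ changes only column $l$ of $g$ and row $2$ of $g^{-1}$, each by a term linear in $z$. In particular, it sends
$$y_l\mapsto y_l+zy_2,\qquad x_2\mapsto x_2-zx_l,$$
and fixes the other $x_j$ and $y_j$. So the *bidegree* $(\deg_1,\deg_3)$ is $(1,0)$ for $s$, $(0,1)$ for $t$, and $(1,1)$ for $X$ and $Y$. Hence
$$Ds^it^j\ \text{ has bidegree }\ (k+i,\ k+j).\tag{5}$$

**Lemma 1.** *The space $C^\infty(G/T)[\lambda]$ is zero unless $a\equiv b\pmod3$, and then it has the basis*
$$Ds^it^j\qquad(i,j\ge0,\ i+j=n).\tag{6}$$
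*The space $C^\infty(G/H)[\lambda]$ is $\mathbb Cs^n$ if $\lambda=(n,n)$, and zero otherwise.*

*Proof.* By (4), $C^\infty(G)[\lambda]$ consists of the functions $\langle g\zeta,h_\lambda\rangle$ with $\zeta\in V_\lambda$. It is therefore irreducible under right translation. The monomials $x^\alpha y^\beta$ with $|\alpha|=a$ and $|\beta|=b$ lie in this space. Their span is nonzero and stable under right translation, so it is the whole space.

Right translation by $\tau\in T$ multiplies $x^\alpha y^\beta$ by $\tau^{\beta-\alpha}$. Hence the $T$-invariants are spanned by the monomials with $\alpha-\beta\in\mathbb Z(1,1,1)$. Such a monomial exists only if $a\equiv b\pmod 3$. It is then $D$ times a monomial of degree $n$ in
$$x_1y_1=s,\qquad x_2y_2=-s-t,\qquad x_3y_3=t.$$
So the functions (6) span. By (5) they have distinct values of $\deg_1$, so they are independent.

Let $f\neq0$ be a combination of the functions (6) that is right $H$-invariant. The complexified Lie algebra of $H$ contains $E_{23}$, so $\deg_3f=0$. The monomials (6) have the distinct values $\deg_3=k+j$, and this forces $k=0$ and $f\in\mathbb Cs^n$. Conversely, $s=\overline{g_{11}}\,g_{31}$ on $G$. This is $H$-invariant, since right multiplication by $H$ changes the first column of $g$ only by a phase. ∎

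## 5. Operators

Let $h=h_{(p,q)}$. The Berezin map
$$B:\operatorname{End}V\to C^\infty(G/T),\qquad B_A(g)=\langle gh,A\,gh\rangle,$$
is a $G$-map. Let $S$ be its image.

**Lemma 2.** *The map $B$ is injective. The monomials (6) with $k+i\le p$ and $k+j\le q$ form a basis of $S[\lambda]$.*

*Proof. Injectivity.* Let $u(z)$ be the lower unitriangular matrix with entries $z\in\mathbb C^3$ below the diagonal. Expand the polynomial $u(z)h=\sum_\alpha z^\alpha v_\alpha$. The vectors $v_\alpha$ span $V$. By Gram–Schmidt, $u(z)$ is an element $g\in G$ times an upper triangular matrix, so $u(z)h$ is a multiple of $gh$. If $B_A=0$, it follows that
$$\sum_{\alpha,\beta}\bar z^\alpha z^\beta\langle v_\alpha,Av_\beta\rangle=0\qquad\text{for all }z\in\mathbb C^3 .$$
Every coefficient must vanish, so $A=0$.

*The image.* Consider the matrices $P$ and $Q$ with entries
$$P_{ij}=g_{i1}(g^{-1})_{1j},\qquad Q_{ij}=g_{i3}(g^{-1})_{3j}.$$
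On $G$ these entries are $g_{i1}\overline{g_{j1}}$ and $g_{i3}\overline{g_{j3}}$. Realize $V$ inside $(\mathbb C^3)^{\otimes p}\otimes(\overline{\mathbb C^3})^{\otimes q}$ with $h=\varepsilon_1^{\otimes p}\otimes\bar\varepsilon_3^{\otimes q}$, where $(\varepsilon_j)$ is the standard basis. Every operator on $V$ is the compression of an operator on this tensor space, and compression does not change $\langle gh,A\,gh\rangle$. Letting $A$ run through the matrix units of the tensor space, we find:

> $S$ is spanned by the products of $p$ entries of $P$ and $q$ entries of $Q$.

*Only the listed monomials occur.* Entries of $P$ have bidegree at most $(1,0)$, and entries of $Q$ have bidegree at most $(0,1)$. So every nonzero $f\in S$ has $\deg_1f\le p$ and $\deg_3f\le q$. For each $l$, the monomials (6) have distinct values of $\deg_l$, so leading terms in $z$ cannot cancel in a linear combination. By (5), every monomial occurring in an element of $S[\lambda]$ satisfies $k+i\le p$ and $k+j\le q$.

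*All the listed monomials occur.* We have
$$s=P_{31},\qquad t=Q_{31},\qquad X=P_{31}Q_{21}-P_{21}Q_{31},\qquad Y=P_{32}Q_{31}-P_{31}Q_{32}.$$
The last two identities are the cofactor formulas
$$x_2=g_{31}g_{23}-g_{21}g_{33},\qquad y_2=(g^{-1})_{12}(g^{-1})_{31}-(g^{-1})_{11}(g^{-1})_{32},$$
multiplied by $x_1x_3$ and $y_1y_3$ respectively. Thus $Ds^it^j$ is a form of degree $k+i$ in $P$ and of degree $k+j$ in $Q$. If $k+i\le p$ and $k+j\le q$, multiplying it by
$$(\operatorname{tr}P)^{p-k-i}(\operatorname{tr}Q)^{q-k-j}=1$$
shows that it lies in $S$. ∎

## 6. Proof of the theorem

Put $w=E_{13}-E_{22}+E_{31}\in G$. Then $w^2=I$, and $wh_\lambda$ is a lowest weight vector of $V_\lambda$.

**Lemma 3.** *Real frames exist.*

*Proof.* In the complex conjugate of $V_\lambda$, the vector $wh_\lambda$ is a highest weight vector of weight $\lambda^*$. So for each $\lambda$ there is an equivariant antiunitary map $J:V_\lambda\to V_{\lambda^*}$ with $J(wh_\lambda)=h_{\lambda^*}$. Then $J^2h_\lambda=J(wh_{\lambda^*})=h_\lambda$, and hence $J^2=1$.

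By Schur's lemma, the formula $\langle e(v),e'(v')\rangle=\langle e,e'\rangle\langle v,v'\rangle$ defines an inner product on $\operatorname{Hom}_G(V_\lambda,\operatorname{End}V)$. A frame is just a choice of orthonormal bases of these spaces and of the spaces $V_\lambda^L$.

Put $\tilde e(v)=e(Jv)^\dagger$. The maps $\zeta\mapsto J\zeta$ and $e\mapsto\tilde e$ are antiunitary involutions that exchange the spaces for $\lambda$ with those for $\lambda^*$. If $\lambda\ne\lambda^*$, choose orthonormal bases for one of the two weights and transport them to the other. If $\lambda=\lambda^*$, choose orthonormal bases of the real forms fixed by the involutions. For $V_{(0,0)}=\mathbb C$, take $h_{(0,0)}=\zeta=1$ and $e(1)=I/\sqrt d$. The resulting frame is real because $e(\zeta)^\dagger=\tilde e(J\zeta)$. ∎

**Part (a).** Count the bases in Lemmas 1 and 2.

**Part (b).** Fix any real frame. By (4), the $G$-maps $W:\operatorname{End}V\to C^\infty(G/L)$ correspond bijectively to the operators $K\in(\operatorname{End}V)^L$, through
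$$W_A(g)=\langle g\cdot K,A\rangle .$$
The $K^\lambda_{\gamma\sigma}$ form an orthonormal basis of $(\operatorname{End}V)^L$, so $K$ has a unique expansion (1). Substituting it gives (3), since the $e^\lambda_\sigma$ are equivariant isometries with orthogonal images. The three remaining axioms now become the three conditions (2).

- *Injectivity.* The submodule $\ker W$ is zero if and only if it contains no nonzero highest weight vector. By (3), $C_\lambda$ is the matrix of $W:(\operatorname{End}V)[\lambda]\to C^\infty(G/L)[\lambda]$ in the bases $\sqrt d\,e^\lambda_\sigma(h_\lambda)$ and $Z^\lambda_\gamma(h_\lambda)$. So $W$ is injective if and only if every $C_\lambda$ has rank $m_\lambda$.
- *Reality.* We have $\overline{W_A(g)}=\langle g\cdot K^\dagger,A^\dagger\rangle$, so reality means $K=K^\dagger$. In a real frame this says $C_{\lambda^*}=\overline{C_\lambda}$. In that case $W_A(g)=\operatorname{tr}(A\,gKg^{-1})$.
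- *Normalization.* By Schur's lemma, $\int_G g\cdot K\,dg=(\operatorname{tr}K/d)\,I$. So normalization means $\operatorname{tr}K=1$. By (1), $\operatorname{tr}K=\langle I,K\rangle=\overline{C_{(0,0)}}$.

**Part (c).** Let $L=H$. If $pq\ne0$, then (a) gives $m_{(1,1)}=2>1=r_{(1,1)}$, so (2) cannot hold. If $pq=0$, then $m_\lambda=r_\lambda=1$ for $\lambda=(n,n)$ with $0\le n\le p+q$, and all other $m_\lambda$ vanish. Condition (2) then says that $c_0=1$ and $c_1,\dots,c_{p+q}\in\mathbb R^\times$.

**Part (d).** Let $L=T$. The map $B$ is given by the projector $K=\Pi$ onto $\mathbb Ch$, which is Hermitian of trace one. By Lemma 2 it is injective, so it is a correspondence. The lowest weight projector $w\cdot\Pi$ gives the symbols $g\mapsto B_A(gw)$, so it too defines a correspondence. Both visibly send positive (positive definite) operators to nonnegative (positive) functions.

Finally, $m(n,k)>0$ exactly when $k\le\min(p,q)$ and $n\le p+q-2k$. By (2), the free data are a real matrix $C_{(n,n)}$ for $n\ge1$ and a complex matrix $C_{(n,n+3k)}$ for $k\ge1$. Each has size $(n+1)\times m(n,k)$ and rank $m(n,k)$. The kernel $K$ is an injective real-affine function of these data, so the moduli space is diffeomorphic to the stated product. ∎

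## 7. The classification in monomial bases

Frames are needed only to match the normalization of [1]. One can instead identify $\operatorname{End}V$ with $S$ by $B$. A correspondence is then an injective $G$-map $W:S\to C^\infty(G/L)$ that fixes $1$ and commutes with complex conjugation.

Put $f^\sharp(g)=\overline{f(wg)}$. This antilinear ring involution exchanges $x_j$ and $y_j$, so it fixes $s$ and $t$ and exchanges $X$ and $Y$. A $G$-map $W$ commutes with conjugation if and only if $\sharp W\sharp=W$. Both sides are $G$-maps, so this can be tested on highest weight vectors. Hence the same conditions (2) classify correspondences when $C_\lambda$ is the matrix of $W$ in the monomial bases of Lemmas 1 and 2.

For example, let $(p,q)=(1,1)$ and $L=T$. The highest weight monomials of $S$ are $1,\ s,\ t,\ st,\ X,\ Y$. A correspondence fixes $1$ and is determined by three free choices:

- an invertible real linear map of $\mathbb Rs+\mathbb Rt$;
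- a nonzero real quadratic form in $s,t$, the image of $st$;
- a number $c\in\mathbb C^\times$, with $X\mapsto cX$ and $Y\mapsto\bar cY$.

The moduli space is $GL_2(\mathbb R)\times(\mathbb R^3\setminus\{0\})\times\mathbb C^\times$.
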